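\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\s{\sigma}
\def\tran{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Matrix concentration: local and global problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the logarithmic factor in matrix concentration inequalities be blamed on a few summands? Consider a sum of $N$ independent, symmetrically distributed $d\times d$ random matrices with matrix variance $\s^2$, and assume nothing else. We show that one can typically delete $k$ summands so that the remaining sum has operator norm $O\big(\s\sqrt{d/k}+\s\sqrt{\ln(e+Nd/k^2)}\big)$, and that this bound is optimal. Thus, if $N\ge d$, deleting one percent of the summands removes both the logarithm and the effect of heavy tails. For mean zero summands the same is true under an $L^1$--$L^2$ norm equivalence, and false in general. The proof combines a sharp noncommutative \v Sid\'ak inequality with a bound for clipped empirical processes and a recent signing theorem of E.~Akbas and S.~Sra.
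\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local and global problems}
A random object may miss an ideal bound for two different reasons. A small part of it may be at fault, so that the bound is restored once this part is discarded. Or the defect may survive every small intervention. Following Rebrova and Vershynin \cite{RV}, we call the problem {\em local} in the first case and {\em global} in the second.

They studied this alternative for an $n\times n$ matrix with i.i.d. entries. If the entries have zero mean and unit variance, then zeroing out a suitable $\e n\times\e n$ submatrix brings the operator norm down to $O(\ln(1/\e)\sqrt{n/\e})$. Jain, Sah and Sawhney \cite{JSS} improved this to the optimal $O(\sqrt{n/\e})$.

\subsection{Sums of random matrices and their norms}
Many random matrices do not have independent entries, but they can still be written as
$$
X=X_1+\dots+X_N
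$$
with independent, mean zero $d\times d$ matrices $X_i$. The natural scale for the operator norm $\|X\|$ is given by the {\em matrix variance}
$$
\s^2:=\max\Big(\Big\|\sum_i\E X_iX_i^\tran\Big\|,\ \Big\|\sum_i\E X_i^\tran X_i\Big\|\Big).
$$
One always has $\E\|X\|^2\ge\s^2$, so the ideal bound is
\begin{equation}\label{eq: ideal}
\|X\|=O(\s).
\end{equation}
Two things stand in its way. The first is heavy tails, as in \cite{RV}. The second is present even for bounded summands: the noncommutative Khintchine and matrix Bernstein inequalities have leading term $\s\sqrt{\ln d}$, and the logarithm is needed in general \cite{Tropp}. For example, it is needed for random Toeplitz matrices \cite{Meckes}. Much work has gone into finding structural conditions under which it disappears \cite{BBvH,BvH}.

Here we impose no such conditions, and ask instead: {\em can \eqref{eq: ideal} be enforced by deleting a small fraction of the summands?}

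\subsection{Main results}
A random matrix $X_i$ is called {\em symmetric} if $X_i$ and $-X_i$ have the same distribution. (A matrix equal to its transpose will be called self-adjoint.)

\begin{theorem}[Local problem]\label{main}
Let $X_1,\dots,X_N$ be independent symmetric $d\times d$ random matrices with finite matrix variance $\s^2$, and let $0<k\le N$. With probability at least $1-0.1\exp(-k^2/64N)$, there is a set $S\subset[N]$ with $|S|\le k$ such that
\begin{equation}\label{eq: main}
\Big\|\sum_{i\notin S}X_i\Big\|\le C\s\Bigg(\sqrt{\frac dk}+\sqrt{\ln\Big(e+\frac{Nd}{k^2}\Big)}\Bigg),
\end{equation}
where $C$ is an absolute constant. In particular, if $N\ge d$, deleting at most $\e N$ summands leaves norm $O(\s/\sqrt\e)$.
\end{theorem}

The summands may have any rank, any distributions, and no moments beyond the second. The proof also applies to rectangular matrices, with $d$ replaced by the effective dimension $\E\|X\|_F^2/\s^2$.

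The bound is sharp in all three parameters whenever the number of summands does not exceed the number of entries.

\begin{proposition}[Optimality]\label{optimal}
Let $1\le k\le N/8$ and $N\le d^2$ be integers. There are independent symmetric $d\times d$ random matrices $X_1,\dots,X_N$ with $\s=1$ for which, with probability at least $1/2$, every $S$ with $|S|\le k$ satisfies the reverse of \eqref{eq: main}, with an absolute constant $c>0$ in place of $C$.
\end{proposition}

Symmetry can be replaced by zero mean together with a mild non-degeneracy condition.

\begin{theorem}[Local problem without symmetry]\label{meanzero}
Let $X_1,\dots,X_N$ be independent mean zero $d\times d$ random matrices with finite matrix variance $\s^2$. Assume that, for some $B\ge1$,
\begin{equation}\label{eq: B}
\big(\E f(X_i)^2\big)^{1/2}\le B\,\E|f(X_i)|\quad\text{for all $i$ and all linear functionals $f$.}
\end{equation}
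Let $\e\in(0,1]$. With probability at least $1-0.1\exp(-c\e^4N/B^4)$, there is a set $S$ with $|S|\le\e N$ such that
$$
\Big\|\sum_{i\notin S}X_i\Big\|\le C\s\Bigg(\frac B\e\sqrt{\frac dN}+\sqrt{\ln\Big(e+\frac{B^4d}{\e^4N}\Big)}\Bigg).
$$
If $N\ge d$, the right side is $O(\s B/\e)$.
\end{theorem}

\begin{remark}[Patterned matrices]
Fill an $n\times n$ matrix with independent mean zero, unit variance variables $\xi_1,\dots,\xi_N$, repeated in any way such that no variable occurs twice in a row or in a column. This covers Toeplitz, Hankel and circulant matrices, group matrices and all Latin squares. Here $\s=\sqrt n$ and $N\ge n$. So zeroing out an $\e$-fraction of the variables leaves norm $O(\sqrt{n/\e})$ if they are symmetric, and $O(B\sqrt n/\e)$ if $\E|\xi_i|\ge1/B$.
\end{remark}

In \cite{RV}, zero mean and finite variance were enough. For general sums they are not, and the failure is polynomial in the dimension.

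\begin{theorem}[Global problem]\label{global}
Let $N=d\ge2$.
\begin{enumerate}[1.]
\item There are independent mean zero matrices $X_i$ such that, almost surely, every $S$ with $|S|\le N/4$ satisfies $\|\sum_{i\notin S}X_i\|\ge c\,\s d^{1/4}>0$.
\item Let $B\ge2$ and $\e\in(0,1/16]$, and let $d$ be large enough. There are independent mean zero matrices $X_i$ obeying \eqref{eq: B} such that, with probability at least $3/4$, every $S$ with $|S|\le\e N$ satisfies $\|\sum_{i\notin S}X_i\|\ge c\,\s B/\e>0$.
\end{enumerate}
\end{theorem}

So the rates $1/\sqrt\e$ with symmetry and $B/\e$ without it are both exact.

\subsection{What if there are many summands?}
Patterned matrices show that the critical case is $N\asymp d$. When $N$ exceeds $d$ by a polylogarithmic factor, a short argument based on \cite{BvH} gives the sharp constant too.

\begin{proposition}[The constant $2$]\label{two}
In Theorem~\ref{main}, let $N\to\infty$ and $d\le N/\ln^{11}N$. With probability $1-o(1)$, one can delete $o(N)$ summands so that the remaining sum has norm at most $(2+o(1))\s$.
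\end{proposition}

The constant cannot be lowered, since zeroing out $o(n^2)$ entries of a random sign matrix does not change the limiting distribution of its singular values.

\subsection{Other related results}
Regularization of sparse random graphs goes back to Feige and Ofek \cite{FO}; see also \cite{LLV}. Constructive versions of \cite{RV} appear in \cite{Rebrova,JSS}. Charikar, Steinhardt and Valiant \cite{CSV} bounded heavy-tailed sample covariance matrices by discarding a few samples.

For general sums it is not enough to look for large summands, or for large clusters of them. Take a diagonal matrix in which each diagonal entry is a sum of $m=\lfloor\frac12\log_2d\rfloor$ random signs, every sign being a separate summand. If a quarter of the summands are deleted without looking at the signs, then with high probability some entry is still at least $m/2=\s\sqrt m/2$. The set $S$ has to create cancellations.

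This ties our problem to discrepancy theory. Indeed, if $A_1,\dots,A_d$ are $d\times d$ contractions, Theorem~\ref{main} says that {\em almost every} signing has discrepancy $O(\sqrt d)$ after one percent of the signs are erased. The existence of {\em one} good signing was the Matrix Spencer conjecture, recently proved by Akbas and Sra \cite{AS1}; see also \cite{BK,Kathuria}. We use two results from the preprints \cite{AS1,AS2}, both stated in Section~\ref{s: AS}.

Smirnov and Vershynin \cite{SmV1} keep a random walk in a convex body by discarding steps; see also \cite{SmV2}. For a series with random signs and $N\ge d$, their algorithm can be combined with a Fisher information bound from \cite{AS2} to reach the norm $O(\s/\e)$. This is the closest consequence of earlier work that we know of. It does not give the optimal trade-off, and it does not address heavy tails or asymmetry.

\section{The method}

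\subsection{Deleting, damping and clipping}
By duality,
$$
\|X\|=\max_{\|U\|_1\le1}\sum_i\ip U{X_i},
$$
where $\|\cdot\|_1$ is the trace norm. We relax the problem twice. First, instead of {\em deleting} summands, we {\em damp} them by weights in $[0,1]$, an idea that also appears in \cite{RV}. This is a convex problem. Second, we bound its dual by a {\em clipped sum}
\begin{equation}\label{eq: clipped}
\max_{\|U\|_1\le1}\sum_i\phi\big(\ip U{X_i}\big),
\end{equation}
where $\phi$ truncates its argument at a fixed level. The clipped sum plays the role that the cut norm has in \cite{RV}. Its terms are bounded, so it concentrates however heavy the tails are. Such processes are familiar from the analysis of trimmed means \cite{LM}.

\subsection{A noncommutative \v Sid\'ak inequality}
The logarithm is removed from \eqref{eq: clipped} by the following estimate.

\begin{theorem}[Small ball probability]\label{sidak}
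Let $A_1,\dots,A_N$ be self-adjoint matrices with $\sum_iA_i^2\preceq I$ and $\sum_i\tr A_i^2\le d$, where $d>0$ is any number. Let $g_i$ be independent standard normal variables. Then
$$
\Pr{\Big\|\sum_ig_iA_i\Big\|\le t}\ge\exp\big(-d\,e^{-t^2/200}\big)\quad\text{for all }t\ge C.
$$
\end{theorem}

The usual tail bound, $1-2d\,e^{-t^2/2}$ for $d\times d$ matrices, says nothing when $t\ll\sqrt{\ln d}$. Theorem~\ref{sidak} remains sharp there, up to the constant $200$, as diagonal matrices show. To have probability $e^{-m}$ with $m\le d$, it requires $t\asymp\sqrt{\ln(2d/m)}$. Akbas and Sra \cite{AS1} proved the case $m\asymp d$, and their bound for $m$ contractions has $\ln^2(2d/m)$ in place of the square root. We follow their method, as simplified by Bansal and Kook \cite{BK}. The new ingredients are a barrier whose steep part vanishes identically in the bulk of the spectrum, and a cut-off test function.

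\subsection{A roadmap of the proof}
In Section~\ref{s: square} we bound $\sum X_i^2$ after deleting a few terms. Theorem~\ref{sidak} is proved in Section~\ref{s: sidak}. In Section~\ref{s: clipped} we combine the two to bound the clipped sum. Section~\ref{s: round} leads from clipping back to damping and deleting, and Section~\ref{s: proofs} completes the proofs of Theorems~\ref{main} and~\ref{meanzero}. The lower bounds are proved in Section~\ref{s: global}, and Proposition~\ref{two} in Section~\ref{s: two}.

\section{Preliminaries}

\subsection{Notation}
The letters $C,c$ stand for positive absolute constants that may change between occurrences, and $a\lesssim b$ means $a\le Cb$. Matrices are real, and $\ip UA=\tr U^\tran A$. Independent uniform random signs are denoted by $\rho_i$. We put
$$
\Lambda(x):=\sqrt{\ln(e+x)},\qquad x\ge0.
$$
This function is increasing and concave. It satisfies $\Lambda(x^2)\le\sqrt2\,\Lambda(x)$, and $\Lambda(ax)\le\Lambda(x)+\sqrt{\ln a}$ for $a\ge1$.

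\subsection{Normalization}
Replacing $X_i$ by $\left(\begin{smallmatrix}0&X_i\\X_i^\tran&0\end{smallmatrix}\right)$ preserves the norms of all partial sums, the parameter $\s$, symmetry and \eqref{eq: B}. So, after rescaling and doubling $d$, we may assume in the upper bounds that the $X_i$ are self-adjoint and
\begin{equation}\label{eq: normal}
\sum_i\E X_i^2\preceq I,\qquad\sum_i\E\tr X_i^2\le d.
\end{equation}
In Sections~\ref{s: square}--\ref{s: proofs}, the number $d$ enters only through such trace bounds.

\subsection{Functions of matrices}
For a smooth function $f$, let $f[y,y']$ be its divided difference, with $f[y,y]=f'(y)$. Let $Y$ be self-adjoint with eigenvalues $y_a$, and write all matrices in its eigenbasis. The derivative of $f(Y)$ in a self-adjoint direction $A$ has entries $f[y_a,y_b]A_{ab}$. The second derivative of $\tr f(Y)$ in directions $A,A'$ equals
\begin{equation}\label{eq: DK}
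\sum_{a,b}f'[y_a,y_b]\,A_{ab}A'_{ab}.
\end{equation}
In particular, $\tr f(Y)$ is convex if $f$ is.

\subsection{Concentration}
We freely use symmetrization, the bounded differences inequality, Gaussian concentration, and the inequalities of Sudakov and Sudakov--Fernique \cite{BLM,LT}. Let $\gamma$ be the standard Gaussian measure on $\R^N$. Harg\'e's inequality \cite{Harge} states that if a probability measure $\mu$ has an even log-concave density with respect to $\gamma$, then $\E_\mu f\le\E_\gamma f$ for all convex $f$. Together with the noncommutative Khintchine inequality, it gives
\begin{equation}\label{eq: NCK}
\E_\mu\tr\Big(\sum_ix_iA_i\Big)^{2p}\le(2p)^p\tr\Big(\sum_iA_i^2\Big)^p,\qquad p=1,2,\dots
\end{equation}
for such $\mu$ and for self-adjoint $A_i$.

\subsection{Two results of Akbas and Sra}\label{s: AS}
The first is a version, for convex domains, of an inequality of Cordero-Erausquin \cite{CE}.

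\begin{theorem}[{Matrix-weighted Poincar\'e inequality \cite[Lemma~2.3]{AS1}}]\label{poincare}
Let $\Omega\subset\R^N$ be open and convex, and let $W$ be a smooth integrable function on $\Omega$ with values in the positive definite $n\times n$ matrices. Put $\Theta_{ij}=(\partial_iW)W^{-1}(\partial_jW)-\partial_{ij}W$. Assume that, everywhere in $\Omega$,
$$
\sum_{i,j}z_i^\tran\Theta_{ij}z_j\ge\frac12\sum_iz_i^\tran Wz_i\quad\text{for all }z_1,\dots,z_N\in\R^n.
$$
Then every $C^1$ map $F:\Omega\to\R^n$ with $\int F^\tran WF<\infty$ satisfies
$$
\int F^\tran WF-\Big(\int WF\Big)^\tran\Big(\int W\Big)^{-1}\Big(\int WF\Big)\le2\sum_i\int(\partial_iF)^\tran W(\partial_iF).
$$
\end{theorem}

The second is contained in \cite[Theorem~1.1]{AS2}. It builds on the solution of the Koml\'os problem by Guo, Fang and Lu \cite{GFL}.

\begin{theorem}[Signing]\label{signing}
Let $A_i$ be self-adjoint matrices with $\sum_iA_i^2\preceq bI$ and $\max_i\tr A_i^2\le b$. Then there are signs $s_i=\pm1$ with $\|\sum_is_iA_i\|\le C\sqrt b$.
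\end{theorem}

\section{The sum of squares}\label{s: square}

We begin with positive summands, where deleting a term can only help. The proof is a barrier argument in the tradition of \cite{BSS,SrV,CSV}, with the determinant as potential, as in online row sampling \cite{CMP}.

\begin{lemma}[Bounding a positive sum by removing a few terms]\label{square}
Let $Y_1,\dots,Y_N$ be independent positive semidefinite random matrices with $\sum_i\E Y_i\preceq I$ and $\sum_i\E\tr Y_i\le d$. For every $b>0$ there is a set $S\subset[N]$, determined by $(Y_i)$, such that
$$
\sum_{i\notin S}Y_i\preceq(b+8)I,\qquad\max_{i\notin S}\tr Y_i\le b+8,\qquad\E e^{|S|/2}\le e^{4d/b}.
$$
In particular, $\E|S|\le8d/b$.
\end{lemma}

\begin{proof}
Start with $H_0=bI$. At step $i$, put
$$
H_i':=H_{i-1}+8\E Y_i,\qquad y_i:=\tr\big((H_i')^{-1}Y_i\big).
$$
If $y_i\le1/2$, let $H_i:=H_i'-Y_i$. Otherwise put $i$ into $S$ and let $H_i:=H_i'$. All these matrices are positive definite and bounded above by $(b+8)I$. The first two conclusions follow.

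Let $a_i$ be the conditional expectation of $y_i$ given the past, and let $\zeta_i:=\min(2y_i,1)$. By concavity of $\ln\det$ and the inequality $\ln(1-x)\ge-2x$ on $[0,1/2]$,
$$
\ln\det H_i'\ge\ln\det H_{i-1}+8a_i,\qquad\ln\det H_i\ge\ln\det H_i'-\zeta_i.
$$
Concavity also gives $\ln\det H_N-\ln\det H_0\le\tr(H_N-H_0)/b\le8d/b$. Hence $8\sum a_i\le8d/b+\sum\zeta_i$, and so
$$
\frac{|S|}2\le\frac12\sum_i\zeta_i\le\frac{4d}b+\sum_i(\zeta_i-4a_i).
$$
Since $e^{\zeta_i}\le1+2\zeta_i\le1+4y_i$, the conditional expectation of $e^{\zeta_i-4a_i}$ is at most $1$. This proves the exponential bound. Jensen's inequality gives the last claim.
\end{proof}

This lemma already settles the first question in \cite[Section~11]{RV}, on entries that are not identically distributed.

\begin{corollary}[Independent entries]
Let $A$ be an $n\times n$ matrix with independent mean zero entries whose variances sum to at most $\s^2$ in each row and column. Let $\e\in(0,1]$. With probability at least $1-2e^{-\e n/4}$, zeroing out a submatrix with at most $\e n$ rows and columns leaves norm at most $10\s/\sqrt\e$.
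\end{corollary}

\begin{proof}
Apply Lemma~\ref{square} to $Y_i=\s^{-2}A_iA_i^\tran$, where $A_i^\tran$ are the rows, with $d=n$ and $b=16/\e$. With probability at least $1-e^{-\e n/4}$, we get a set $I$ with $|I|\le\e n$ and $\|A_{I^c\times[n]}\|\le5\s/\sqrt\e$. Find a set $J$ of columns in the same way. The complement of $I\times J$ is the disjoint union of $I^c\times[n]$ and $I\times J^c$, so the triangle inequality completes the proof.
\end{proof}

\section{Small ball probability: proof of Theorem~\ref{sidak}}\label{s: sidak}

Throughout this section, $\delta\le1/30$ is a sufficiently small positive number and
$$
\sum_iA_i^2\preceq\delta^2I,\qquad\tau:=\sum_i\tr A_i^2,\qquad\alpha:=e^{-1/(200\delta^2)}.
$$
Let $Y=Y(x):=\sum_ix_iA_i$ and $\Omega:=\{x\in\R^N:\|Y\|<1\}$. We will show that
\begin{equation}\label{eq: goal}
\gamma(\Omega)\ge e^{-10\alpha\tau}.
\end{equation}
Theorem~\ref{sidak} follows by applying this to the matrices $A_i/t$, with $\delta=1/t$ and $\tau\le d/t^2$.

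\subsection{The barrier}
Fix a smooth convex function $\chi$ with $\chi(r)=0$ for $r\le2$ and $\chi(r)=r-3$ for $r\ge4$. Define
$$
h(r):=\alpha r+\frac2\alpha\,\chi(r),\qquad\psi(y):=\int_0^yh\Big(\frac1{1-s}\Big)\,ds\quad(y<1).
$$
The function $\psi$ is convex. If $r\ge6$ and $r'\ge0$, then $\chi[r,r']\ge\chi[r,0]\ge1/2$ by convexity. So, for $r,r'\ge0$,
\begin{equation}\label{eq: h}
h[r,r']\ge\alpha\ \text{ always},\qquad h[r,r']\ge1/\alpha\ \text{ if }\max(r,r')\ge6.
\end{equation}
Put
$$
w(Y):=\exp\big(-\tr\psi(Y)-\tr\psi(-Y)\big)\quad\text{if }\|Y\|<1,
$$
and $w(Y):=0$ otherwise. Then $w$ is even, log-concave and at most $1$. Since $\alpha+2/\alpha\ge3$, we have $w(Y)=O((1-\|Y\|)^3)$ and $\nabla w(Y)=O((1-\|Y\|)^2)$ near the boundary. Thus $w$ is $C^1$, and $w(Y)(I-Y)^{-1}$, extended by zero, is bounded and continuous.

Let $\mu$ be the probability measure proportional to $w(Y(x))\,d\gamma(x)$. We write
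$$
R:=(I-Y)^{-1},\qquad G:=\E_\mu R.
$$
The eigenvalues of $Y$ and $R$ are denoted by $y_a$ and $r_a=(1-y_a)^{-1}$.

\begin{lemma}[Curvature]\label{curvature}
Every bounded smooth vector-valued function $F$ on $\Omega$ satisfies
\begin{equation}\label{eq: poincare}
\E_\mu F^\tran RF\le(\E_\mu RF)^\tran G^{-1}(\E_\mu RF)+2\sum_i\E_\mu(\partial_iF)^\tran R\,(\partial_iF).
\end{equation}
\end{lemma}

\begin{proof}
We check the hypothesis of Theorem~\ref{poincare} for $W=e^{-\Phi}R$, where $\Phi(x)=\|x\|_2^2/2-\ln w(Y(x))$. Since $\partial_iR=RA_iR$, we have
$$
\Theta_{ij}=e^{-\Phi}\big(\partial_{ij}\Phi\cdot R-RA_jRA_iR\big).
$$
In terms of $v_i:=R^{1/2}z_i$ and $D_i:=R^{1/2}A_iR^{1/2}$, the hypothesis reads
\begin{equation}\label{eq: needed}
\sum_{i,j}\ip{D_jv_i}{D_iv_j}\le\sum_{i,j}\partial_{ij}\Phi\,\ip{v_i}{v_j}-\frac12\sum_i\|v_i\|_2^2.
\end{equation}
Work in an eigenbasis of $Y$, and set
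$$
T_{abc}:=\sum_i(D_i)_{ab}(v_i)_c,\qquad\omega_{ab}:=h[r_a,r_b].
$$
Note that $\psi'[y_a,y_b]=\omega_{ab}r_ar_b$. By \eqref{eq: DK} and the convexity of $\tr\psi(-Y)$,
\begin{equation}\label{eq: hessian}
\sum_{i,j}\partial_{ij}\Phi\,\ip{v_i}{v_j}\ge\sum_i\|v_i\|_2^2+\sum_{a,b,c}\omega_{ab}T_{abc}^2.
\end{equation}
The left side of \eqref{eq: needed} equals $\sum_{a,b,c}T_{abc}T_{cba}$. We split this sum into two parts.

If $\max(r_a,r_b,r_c)\ge6$, then $\omega_{ab}\omega_{cb}\ge1$ by \eqref{eq: h}, and hence
$$
T_{abc}T_{cba}\le\tfrac12\big(\omega_{ab}T_{abc}^2+\omega_{cb}T_{cba}^2\big).
$$
So these triples contribute at most the last sum in \eqref{eq: hessian}.

For the other triples, let $P$ be the projection onto the eigenvectors with $r_a<6$, and let $D_i':=PD_iP$. Then $\sum_i(D_i')^2\preceq36\delta^2I$. By Cauchy--Schwarz, these triples contribute
$$
\sum_{i,j}\ip{D_j'v_i}{D_i'v_j}\le\sum_{i,j}\|D_j'v_i\|_2^2\le36\delta^2\sum_i\|v_i\|_2^2.
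$$
Since $36\delta^2\le1/2$, inequality \eqref{eq: needed} follows.
\end{proof}

\subsection{Two test functions}
The first test function is linear, exactly as in \cite{AS1,BK}.

\begin{lemma}[The mean resolvent]\label{resolvent}
We have $\E_\mu RY=\E_\mu RY^2=G-I$ and
$$
0\preceq G-I\preceq8\sum_iA_i^2.
$$
\end{lemma}

\begin{proof}
The identities follow from $RY=R-I$ and $\E_\mu Y=0$. They show that $G\succeq I$. Applying \eqref{eq: poincare} to $F=Yz$ for all vectors $z$, we get
\begin{equation}\label{eq: dyson}
I-G^{-1}=(G-I)-(G-I)G^{-1}(G-I)\preceq2\sum_iA_iGA_i.
\end{equation}
Thus $1-1/\|G\|\le2\delta^2\|G\|$, which rules out $\|G\|=2$. The same holds for the matrices $sA_i$, $s\in[0,1]$, with the same $\delta$ and $w$. The corresponding $G$ is continuous in $s$ and equals $I$ at $s=0$. Therefore $\|G\|<2$. Now \eqref{eq: dyson} gives $G-I\preceq2(I-G^{-1})\preceq8\sum_iA_i^2$.
\end{proof}

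The second test function shows that the large eigenvalues of $Y$, which are few, do not come too close to $1$ on average.

\begin{lemma}[The edge of the spectrum]\label{edge}
$\displaystyle Q:=\E_\mu\sum_{a:\,y_a\ge1/2}r_a\le\alpha^2\tau$.
\end{lemma}

\begin{proof}
Let $\nu:=\E_\mu|\{a:y_a>1/4\}|$. Fix a smooth $5$-Lipschitz function $\theta:\R\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Apply \eqref{eq: poincare} to each column of $\theta(Y)$ and add the results. With $H:=\E_\mu R\,\theta(Y)$, this gives
\begin{equation}\label{eq: Q}
Q\le\tr(HG^{-1}H)+2\E_\mu\sum_{a,b}r_a\,\theta[y_a,y_b]^2\,s_{ab},\qquad s_{ab}:=\sum_i(A_i)_{ab}^2.
\end{equation}

Since $\theta(y)\le16y^2$, Lemma~\ref{resolvent} yields $0\preceq H\preceq128\delta^2I$. Also $\tr H\le Q+2\nu$ and $G^{-1}\preceq I$. So the first term in \eqref{eq: Q} is at most $128\delta^2(Q+2\nu)$.

The symmetric array $(s_{ab})$ has row sums at most $\delta^2$. In the expectation in \eqref{eq: Q}, the terms with $y_a\ge1/2$ therefore contribute at most $25\delta^2Q$. In every other nonzero term, $r_a\le2$ and one of $y_a,y_b$ exceeds $1/4$. These terms contribute at most $100\delta^2\nu$. Altogether,
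$$
Q\le178\delta^2Q+456\delta^2\nu.
$$
Since $Q$ is finite and $\delta\le1/30$, we conclude that $Q\le\nu$.

Finally, use Markov's inequality and \eqref{eq: NCK} with $p=\lfloor1/(32e\delta^2)\rfloor$. We get
$$
\nu\le(32p\delta^2)^p\,\delta^{-2}\tau\le e^{-p}\delta^{-2}\tau\le e^{-1/(100\delta^2)}\tau=\alpha^2\tau
$$
for small enough $\delta$, because $32e<100$.
\end{proof}

\subsection{Proof of \eqref{eq: goal}}
Let $\mathcal Z(s):=\E_\gamma w(sY)$, so that $\mathcal Z(0)=1$ and $\mathcal Z(1)\le\gamma(\Omega)$. Since $\mu$ is even and $\chi(r)\le r\mathbf 1_{\{r>2\}}$, Lemmas~\ref{resolvent} and~\ref{edge} give
$$
-\frac{\mathcal Z'(1)}{\mathcal Z(1)}=2\E_\mu\tr\big(Yh(R)\big)\le2\alpha\tr(G-I)+\frac4\alpha Q\le20\alpha\tau.
$$
Applied to the matrices $sA_i$, with the same $\delta$ and $w$, this becomes $-s\mathcal Z'(s)/\mathcal Z(s)\le20\alpha s^2\tau$. Integration over $s\in[0,1]$ yields $\mathcal Z(1)\ge e^{-10\alpha\tau}$. \qed

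\section{From small ball probability to clipped sums}\label{s: clipped}

In this section $\phi:\R\to[-M,M]$ is a $1$-Lipschitz function. From now on, $\max_U$ denotes the maximum over $\|U\|_1\le1$.

\subsection{Fixed matrices with random signs}

\begin{proposition}[Clipped Khintchine inequality]\label{fixed}
Let $A_1,\dots,A_N$ be self-adjoint matrices with $\sum_iA_i^2\preceq bI$ and $\sum_i\tr A_i^2\le\tau$. Then
$$
\E\max_U\sum_i\rho_i\,\phi\big(\ip U{A_i}\big)\lesssim\sqrt b\;\Lambda\Big(\frac{\tau NM^2}{b^2}\Big).
$$
\end{proposition}

\begin{proof}
By rescaling $A_i$ and $\phi$, we may assume that $b=1$. Let
$$
T:=\big\{(\ip U{A_i})_{i\le N}:\ \|U\|_1\le1\big\}\subset\R^N.
$$
This set is convex and origin-symmetric. It lies in the unit Euclidean ball, since $\max_{u\in T}\ip xu=\|\sum x_iA_i\|\le\|x\|_2$. Write $T(v,r):=\{u\in T:\|u-v\|_2\le r\}$, and let $\ell(E):=\E\sup_{u\in E}\ip gu$ denote the Gaussian width.

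\smallskip
{\bf Step 1: Local widths.} Fix $r>0$. Theorem~\ref{sidak} provides $t\lesssim\Lambda(\tau r^2)$ such that the set $K:=\{x:\|\sum x_iA_i\|\le t\}$ satisfies $\gamma(K)\ge e^{-1/r^2}$. Let $f$ be the Euclidean distance to $K$. Gaussian concentration gives $\gamma(K)\le\exp(-(\E f(g))^2/2)$, so $\E f(g)\le\sqrt2/r$. Every $u\in T(0,r)$ satisfies $\ip gu\le t+rf(g)$. Hence $\ell(T(0,r))\le t+\sqrt2$. For $v\in T$ we have $T(v,2r)-v\subset2T(0,r)$, and therefore
\begin{equation}\label{eq: width}
\ell\big(T(v,2r)\big)\lesssim\Lambda(\tau r^2).
\end{equation}

{\bf Step 2: Covering numbers.} Let $\mathcal N(r)$ be the least size of an $r$-net of $T$ consisting of points of $T$. By \eqref{eq: width} and Sudakov's inequality,
$$
\ln\mathcal N(r)\le\ln\mathcal N(2r)+Cr^{-2}\Lambda(\tau r^2)^2.
$$
Since $\mathcal N(r)=1$ for $r\ge1$, iteration gives
\begin{equation}\label{eq: cover}
\ln\mathcal N(r)\lesssim\sum_{j\ge0}\frac{\Lambda(4^j\tau r^2)^2}{4^jr^2}\lesssim\frac{\Lambda(\tau r^2)^2}{r^2}.
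\end{equation}

{\bf Step 3: Clipping.} Take $r=M\sqrt N$ and a smallest $r$-net of $T$. For $v$ in the net, put
$$
Z_v:=\max_{u\in T(v,r)}\sum_ig_i\phi(u_i).
$$
By the Sudakov--Fernique inequality and \eqref{eq: width}, $\E Z_v\lesssim\Lambda(\tau r^2)$. Since $|\phi|\le M$, each $Z_v$ is an $r$-Lipschitz function of $g$. Gaussian concentration and \eqref{eq: cover} now give
$$
\E\max_vZ_v\le\max_v\E Z_v+r\sqrt{2\ln\mathcal N(r)}\lesssim\Lambda(\tau r^2).
$$
Replacing $g_i$ by $\rho_i$ costs at most a factor $\sqrt{\pi/2}$.
\end{proof}

\subsection{Heavy-tailed matrices}
Applying Lemma~\ref{square} at a single level would cost a logarithmic factor, so we apply it at all scales.

\begin{proposition}[Clipped sums under two moments]\label{heavy}
Let $X_i$ be independent self-adjoint random matrices that satisfy \eqref{eq: normal} and are independent of the signs $\rho_i$. Then
$$
\E\max_U\sum_i\rho_i\,\phi\big(\ip U{X_i}\big)\lesssim\Lambda(dNM^2)+(dM)^{1/3}.
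$$
\end{proposition}

\begin{proof}
For $j\ge0$, let $S_j$ be the set given by Lemma~\ref{square} for $Y_i=X_i^2$ and $b=4^j$. Let $J\ge0$ be the least integer with $8^J\ge dM$. Partition $[N]$ into the sets
$$
I_0:=S_0^c,\qquad I_j:=(S_0\cap\dots\cap S_{j-1})\setminus S_j\quad(1\le j\le J),\qquad I_\infty:=S_0\cap\dots\cap S_J.
$$
We bound the contribution of each set separately, first conditionally on $(X_i)$.

The set $I_\infty$ contributes at most $M\E|S_J|\le8dM/4^J\le8(dM)^{1/3}$.

For $I_0$, use Proposition~\ref{fixed} with $b=9$ and $\tau=\sum_i\tr X_i^2$. By Jensen's inequality, the contribution is $O(\Lambda(dNM^2))$.

For $I_j$ with $1\le j\le J$, Lemma~\ref{square} allows us to use Proposition~\ref{fixed} with $b=9\cdot4^j$, with $\tau=b|I_j|$, and with $|I_j|$ terms. The resulting bound is
$$
C\sqrt b\;\Lambda\big(|I_j|^2M^2/b\big)\lesssim2^j\Lambda\big(2^{-j}|I_j|M\big).
$$
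We have $\E|I_j|\le\E|S_{j-1}|\le32d/4^j$. By Jensen's inequality, $I_j$ contributes at most
$$
C2^j\Lambda(32\cdot8^{J-j})\lesssim2^j\sqrt{1+J-j}.
$$
These sets are present only if $J\ge1$, and then their total is $O(2^J)=O((dM)^{1/3})$.
\end{proof}

\section{From clipped sums to the operator norm}\label{s: round}

Both steps in this section are deterministic.

\begin{lemma}[From clipping to damping]\label{damping}
For any matrices $A_1,\dots,A_N$ and any $\lambda>0$,
$$
\min_{p\in[0,1]^N}\Big(\Big\|\sum_i(1-p_i)A_i\Big\|+\lambda\sum_ip_i\Big)=\max_U\sum_i\min\big(\ip U{A_i},\lambda\big).
$$
\end{lemma}

\begin{proof}
Apply the minimax theorem to $\sum_i\big[(1-p_i)\ip U{A_i}+\lambda p_i\big]$, which is affine in each of $p$ and $U$.
\end{proof}

Next we use the dyadic rounding of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{lemma}[From damping to deleting]\label{rounding}
Let $A_i$ be self-adjoint matrices with $\sum_iA_i^2\preceq bI$ and $\max_i\tr A_i^2\le b$. For every $p\in[0,1]^N$ there is a set $S$ with
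$$
|S|\le\sum_ip_i\qquad\text{and}\qquad\Big\|\sum_{i\in S}A_i-\sum_ip_iA_i\Big\|\lesssim\sqrt b.
$$
\end{lemma}

\begin{proof}
Round each $p_i$ down to a multiple of $2^{-m}$. For large $m$, this changes $\sum p_iA_i$ by at most $\sqrt b$ in norm.

Suppose that all $p_i$ are multiples of $2^{-j}$, where $j\ge1$. Group the indices for which $2^jp_i$ is odd into pairs $(i,i')$, with at most one index left over. The differences $A_i-A_{i'}$ satisfy the assumptions of Theorem~\ref{signing} with $4b$ in place of $b$. If that theorem assigns the sign $s$ to the pair $(i,i')$, add $2^{-j}s$ to $p_i$ and subtract it from $p_{i'}$. Subtract $2^{-j}$ from the leftover coordinate.

The new $p_i$ are multiples of $2^{-j+1}$ in $[0,1]$. Their sum has not increased, and $\sum p_iA_i$ has moved by $O(2^{-j}\sqrt b)$. After doing this for $j=m,\dots,1$, we arrive at the indicator of the required set.
\end{proof}

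\section{Completing the proofs of Theorems~\ref{main} and~\ref{meanzero}}\label{s: proofs}

Both theorems follow from one statement. For $\kappa\ge1$, put
$$
\phi_\kappa(x):=\max\big(-\kappa,\min(x,1)\big).
$$

\begin{theorem}\label{general}
Let $X_i$ be independent self-adjoint random matrices that satisfy \eqref{eq: normal}. Let $0<k\le N$ and $\kappa\ge1$, and assume that
\begin{equation}\label{eq: balance}
\sum_i\E\phi_\kappa\big(\ip U{X_i}\big)\le\frac k{1000}\quad\text{for all matrices }U.
\end{equation}
With probability at least $1-0.1\exp(-k^2/64\kappa^2N)$, there is a set $S$ with $|S|\le k$ and
$$
\Big\|\sum_{i\notin S}X_i\Big\|\lesssim t_0:=\sqrt{\frac{\kappa d}k}+\Lambda\Big(\frac{\kappa^2Nd}{k^2}\Big).
$$
\end{theorem}

\begin{proof}
Let $L$ be a large absolute constant, and put $t:=Lt_0$, $\lambda:=t/k$ and $M:=\kappa\lambda$. Note that $t\ge L$.

\smallskip
{\bf Step 1: The clipped sum.} The function $\phi(x):=\lambda\phi_\kappa(x/\lambda)$ is $1$-Lipschitz and bounded by $M$. Consider
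$$
Z:=\max_U\sum_i\phi\big(\ip U{X_i}\big)\ge0.
$$
By \eqref{eq: balance}, symmetrization and Proposition~\ref{heavy},
$$
\E Z\le\frac t{1000}+C\big(t_0+\sqrt{2\ln t}+t_0^{2/3}t^{1/3}\big)\le\frac t{500}
$$
if $L$ is large enough. The probability that $Z>t/2$ is at most $1/250$ by Markov's inequality, and at most $\exp(-k^2/32\kappa^2N)$ by the bounded differences inequality. The geometric mean of the two bounds gives
$$
\Pr{Z>t/2}\le0.07\exp(-k^2/64\kappa^2N).
$$

{\bf Step 2: The sum of squares.} Let $S_0$ be the set given by Lemma~\ref{square} for $Y_i=X_i^2$ and $b=L\kappa d/k$. Then, since $k\le N$ and $L$ is large,
$$
\Pr{|S_0|>\frac k{4\kappa}}\le\min\Big(\frac{32}L,\ e^{-k/16\kappa}\Big)\le0.03\exp(-k^2/64\kappa^2N).
$$

{\bf Step 3: Deleting.} Assume that $Z\le t/2$ and $|S_0|\le k/4\kappa$. Since $\min(x,\lambda)\le\phi(x)$ and $\phi\ge-M$, we have
$$
\max_U\sum_{i\notin S_0}\min\big(\ip U{X_i},\lambda\big)\le Z+M|S_0|\le\frac{3t}4.
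$$
Lemma~\ref{damping} provides numbers $p_i\in[0,1]$, $i\notin S_0$, with
$$
\sum_{i\notin S_0}p_i\le\frac{3k}4\qquad\text{and}\qquad\Big\|\sum_{i\notin S_0}(1-p_i)X_i\Big\|\le\frac{3t}4.
$$
Lemma~\ref{rounding} replaces $p$ by the indicator of a set $S_1\subset S_0^c$ with $|S_1|\le3k/4$, at the cost $C\sqrt{b+8}\lesssim t_0$. Take $S=S_0\cup S_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $\phi_1$ is odd. So for symmetric summands and $\kappa=1$, the left side of \eqref{eq: balance} is zero.
\end{proof}

Without symmetry, we clip further out on the negative side.

\begin{lemma}[Asymmetric clipping]\label{asym}
Let $\E\xi=0$ and $s:=(\E\xi^2)^{1/2}\le B\E|\xi|<\infty$. If $\kappa\ge4B^2$, then $\E\phi_\kappa(\xi)\le4B^2/\kappa$.
\end{lemma}

\begin{proof}
Write $\xi_-=\max(-\xi,0)$. We will use that $(x-a)_+\le x^2/4a$ for $a>0$.

Suppose that $s\le4B$. Since $\phi_\kappa(\xi)\le\xi+(\xi_--\kappa)_+$, we get $\E\phi_\kappa(\xi)\le s^2/4\kappa\le4B^2/\kappa$.

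Suppose that $s>4B$. Since $\E\xi_-\ge s/2B$, we have $\E\min(\xi_-,Bs)\ge s/4B$. Therefore
$$
\E\min(\xi_-,\kappa)\ge\min\Big(1,\frac\kappa{Bs}\Big)\frac s{4B}\ge1.
$$
As $\phi_\kappa(\xi)\le1-\min(\xi_-,\kappa)$, it follows that $\E\phi_\kappa(\xi)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{meanzero}]
By Lemma~\ref{asym}, condition \eqref{eq: balance} holds with $k=\e N$ and $\kappa=4000B^2/\e$. Substitute these values into Theorem~\ref{general}.
\end{proof}

\section{Global problem: the lower bounds}\label{s: global}

In the examples below, all summands that are not mentioned are zero.

\subsection{Proof of Proposition~\ref{optimal}}
Let $K:=\max(k,d)$ and $M:=Nd/K^2$. Then $\Lambda(Nd/k^2)\lesssim\sqrt{d/k}+\Lambda(M)$. So it suffices to give three examples with $\s=1$. They produce the lower bound $c$, the lower bound $c\sqrt{d/k}$ when $k<d$, and the lower bound $c\sqrt{\ln M}$ when $M$ exceeds a large absolute constant.

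\smallskip
{\bf A sign matrix.} Let $n=\lfloor\sqrt N\rfloor\le d$, and take the summands $n^{-1/2}\rho_{ab}e_ae_b^\tran$ with $a,b\le n$. Since $k\le n^2/2$, the remaining sum has squared Frobenius norm at least $n/2$. Its operator norm is then at least $1/\sqrt2$.

\smallskip
{\bf Heavy tails.} Choose $k+1$ disjoint subsets of $[d]$, each of size $m=\lfloor d/(k+1)\rfloor\ge d/4k$. Let $X_i=\sqrt m\,\rho_ie_ae_a^\tran$, where $a$ is uniform in the $i$-th subset. At least one of these summands survives, so the norm is at least $\sqrt m$.

\smallskip
{\bf Many terms on the diagonal.} Note that $M\le N/d\le d$. Let $m=\lfloor N/d\rfloor\ge M/2$, and take the summands $m^{-1/2}\rho_{aj}e_ae_a^\tran$ with $a\le d$ and $j\le m$. Put $u=c\sqrt{\ln M}$ with a small $c$. By the standard lower bound on binomial tails, each diagonal entry exceeds $2u$ with probability at least $M^{-1/4}$. The entries are independent and $dM^{-1/4}\ge M^{3/4}$ is large. So, with probability at least $1/2$, at least $dM^{-1/4}/2$ entries exceed $2u$. Bringing one of them down to $u$ takes at least $u\sqrt m$ deletions. The total needed is at least
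$$
\tfrac12\,dM^{-1/4}u\sqrt m\ge\tfrac13\,uM^{-1/4}\sqrt{Nd}=\tfrac13\,uM^{1/4}K>k.
$$
Thus the norm remains larger than $u$. \qed

\subsection{Proof of Theorem~\ref{global}}
Let $m=d-1$ and
$$
X_i:=\xi_i\big(e_ie_i^\tran+m^{-1/2}e_de_d^\tran\big),\qquad i\le m,
$$
where the $\xi_i$ are i.i.d. with mean zero. Then $\s^2=\E\xi_1^2$. At least $m/2$ of these summands survive any deletion of $N/4$ terms. Let $\eta_i$ be independent variables that equal $q$ with probability $1/(1+q^2)$ and $-1/q$ otherwise. They have zero mean and unit variance.

For part 1, take $\xi_i=\eta_i$ and $q=m^{1/4}$. If an index with $\eta_i=q$ survives, the norm is at least $q$. If none does, the last diagonal entry is at most $-\sqrt m/2q=-q/2$.

For part 2, take $\xi_i=\eta_i+(2/B)\rho_i$ and $q=B/16\e\ge2$. Then $\E\xi_i^2\le2$ and $\E|\xi_i|\ge2/B$, so \eqref{eq: B} holds. If an index with $\eta_i=q$ survives, the norm is at least $q-1\ge q/2$. Suppose that none does. With probability at least $3/4$ we have $|\sum_{i\le m}\rho_i|\le2\sqrt m$, and then the last diagonal entry is at most
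$$
\frac1{\sqrt m}\Big(-\frac m{2q}+\frac2B\big(2\sqrt m+\e d\big)\Big)\le-\frac{\sqrt m}{4q}+2.
$$
This is below $-q$ when $d$ is large. \qed

\section{The sharp constant: proof of Proposition~\ref{two}}\label{s: two}

We use the following consequence of \cite{BBvH,BvH}; see \cite[Theorem~14.12]{BSSt}. Let $A_i$ be self-adjoint $d\times d$ matrices with $\|\sum A_i^2\|\le\s^2$ and $\|A_i\|\le R$, whose Gram matrix $(\ip{A_i}{A_j})$ has norm at most $v^2$. Then, with probability at least $1-de^{-t}$,
\begin{equation}\label{eq: BvH}
\Big\|\sum_i\rho_iA_i\Big\|\le2\s+C\big(\sqrt{v\s}\,\ln^{3/4}d+v\sqrt t+R^{1/3}\s^{2/3}t^{2/3}+Rt\big).
\end{equation}
We make $v$ small by a projection, as in \cite{BJM}.

Assume \eqref{eq: normal} and put $L=\ln N$. First delete all summands with $\|X_i\|_F>L^{-5}$. Their expected number is at most $dL^{10}=o(N)$. The truncated summands are still symmetric, so they can be represented as $\rho_iA_i$, with signs independent of the random matrices $A_i$. By the matrix Bernstein inequality \cite{Tropp}, $\|\sum A_i^2\|\le1+o(1)$ with probability $1-o(1)$. Condition on such $A_i$.

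Let $\Gamma$ be their Gram matrix, and let $P$ be its spectral projection onto the eigenvalues larger than $L^{-4}$. The matrices $A_i':=\sum_j(I-P)_{ij}A_j$ satisfy $\sum(A_i')^2\preceq\sum A_i^2$, and their Gram matrix is $(I-P)\Gamma\preceq\Gamma$. So \eqref{eq: BvH} applies to them with $v=L^{-2}$, $R=L^{-5}$ and $t=2L$. It shows that, with probability $1-o(1)$, the vector $x:=(I-P)\rho$ satisfies
$$
\Big\|\sum_ix_iA_i\Big\|=\Big\|\sum_i\rho_iA_i'\Big\|\le2+o(1).
$$
Also $P_{ii}\le L^4\Gamma_{ii}\le L^{-6}$. By Hoeffding's inequality and a union bound, $\|P\rho\|_\infty\le L^{-2}$ with probability $1-o(1)$. On these events, the weights $w_i:=\rho_ix_i/(1+L^{-2})$ lie in $[1-2L^{-2},1]$, and $\|\sum w_i\rho_iA_i\|\le2+o(1)$.

Now keep the $i$-th summand with probability $w_i$, independently for all $i$. With probability $1-o(1)$, this deletes $o(N)$ summands and, by the matrix Bernstein inequality, changes the weighted sum by $O(L^{-1/2})$ in norm. \qed

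\section{Further questions}

\begin{enumerate}[1.]
\item Does Proposition~\ref{two} hold as soon as $N/d\to\infty$? Theorem~\ref{main} gives the bound $C\s$ in this whole range, but we do not know how to obtain the constant $2$.

\item Can the set $S$ be found in polynomial time? Lemma~\ref{square} is an online algorithm when the matrices $\E X_i^2$ are known, and Lemma~\ref{damping} is a semidefinite program. Only an efficient form of Theorem~\ref{signing} is needed.

\item Is there an analogue of Theorem~\ref{main} for matrices that depend on independent variables nonlinearly, such as kernel matrices, or for the injective norm of random tensors?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS1} E.~Akbas, S.~Sra, {\em A proof of the Matrix Spencer conjecture}, arXiv:2608.28816.

\bibitem{AS2} E.~Akbas, S.~Sra, {\em Boolean small-ball inequalities for discrepancy theory}, arXiv:2609.20785.

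\bibitem{BBvH} A.~Bandeira, M.~Boedihardjo, R.~van Handel, {\em Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023).

\bibitem{BSSt} A.~Bandeira, A.~Singer, T.~Strohmer, {\em Mathematics of Data Science}, arXiv:2607.11938.

\bibitem{BJM} N.~Bansal, H.~Jiang, R.~Meka, {\em Resolving Matrix Spencer conjecture up to poly-logarithmic rank}, STOC 2023.

\bibitem{BK} N.~Bansal, Y.~Kook, {\em A simpler proof of the Matrix Spencer theorem}, arXiv:2609.16100.

\bibitem{BSS} J.~Batson, D.~Spielman, N.~Srivastava, {\em Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).

\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart, {\em Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BvH} T.~Brailovskaya, R.~van Handel, {\em Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024).

\bibitem{CSV} M.~Charikar, J.~Steinhardt, G.~Valiant, {\em Learning from untrusted data}, STOC 2017.

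\bibitem{CMP} M.~Cohen, C.~Musco, J.~Pachocki, {\em Online row sampling}, APPROX/RANDOM 2016.

\bibitem{CE} D.~Cordero-Erausquin, {\em On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities}, Adv. Math. 351 (2019).

\bibitem{FO} U.~Feige, E.~Ofek, {\em Spectral techniques applied to sparse random graphs}, Random Structures Algorithms 27 (2005).

\bibitem{GFL} S.~Guo, E.~X.~Fang, J.~Lu, {\em Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem{Harge} G.~Harg\'e, {\em A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces}, Probab. Theory Related Fields 130 (2004).

\bibitem{JSS} V.~Jain, A.~Sah, M.~Sawhney, {\em Optimal and algorithmic norm regularization of random matrices}, arXiv:2012.00175.

\bibitem{Kathuria} T.~Kathuria, {\em A walk from free probability to matrix discrepancy I: Matrix Spencer}, arXiv:2609.18914.

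\bibitem{LLV} C.~Le, E.~Levina, R.~Vershynin, {\em Concentration and regularization of random graphs}, Random Structures Algorithms 51 (2017).

\bibitem{LT} M.~Ledoux, M.~Talagrand, {\em Probability in Banach Spaces}, Springer, 1991.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer, K.~Vesztergombi, {\em Discrepancy of set-systems and matrices}, European J. Combin. 7 (1986).

\bibitem{LM} G.~Lugosi, S.~Mendelson, {\em Robust multivariate mean estimation: the optimality of trimmed mean}, Ann. Statist. 49 (2021).

\bibitem{Meckes} M.~Meckes, {\em On the spectral norm of a random Toeplitz matrix}, Electron. Commun. Probab. 12 (2007).

\bibitem{Rebrova} E.~Rebrova, {\em Constructive regularization of the random matrix norm}, arXiv:1809.03926.

\bibitem{RV} E.~Rebrova, R.~Vershynin, {\em Norms of random matrices: local and global problems}, Adv. Math. 324 (2018); arXiv:1608.06953.

\bibitem{SmV1} G.~Smirnov, R.~Vershynin, {\em Discrepancy and Fisher information}, arXiv:2605.13107.

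\bibitem{SmV2} G.~Smirnov, R.~Vershynin, {\em Random sets are close to low-discrepancy sets}, arXiv:2607.12263.

\bibitem{SrV} N.~Srivastava, R.~Vershynin, {\em Covariance estimation for distributions with $2+\e$ moments}, Ann. Probab. 41 (2013).

\bibitem{Tropp} J.~Tropp, {\em An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. 8 (2015).

\end{thebibliography}

\end{document}
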